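\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Gd}{{\cal G}_D}
\newcommand{\F}{{\mathcal F}}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:}\hspace*{1em}}{\hspace*{\fill}$\square$\medskip}

\begin{document}
\title{Dimers, Tilings and Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kenyon and Sheffield \cite{KS} showed that a non-degenerate weighted bipartite planar graph is, up
to gauge equivalence, the incidence graph of the tiles and segments of a tiling by convex polygons
(a T-graph). We give a short proof of this theorem by adding up angles. Grouping the angles by
cells bounds their sum from above, grouping them by vertices bounds it from below, and by Euler's
formula the two bounds coincide. The convexity of the tiles and the way they fit together come from
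the cases of equality.
\end{abstract}

\section{Introduction}

In \cite{KS}, Kenyon and Sheffield associated a tiling of a convex polygon to a weighted bipartite
planar graph $\Gd$, with a convex tile for each white vertex and a segment for each black vertex.
The segments form a {\it T-graph}, whose spanning forests encode the dimer coverings of $\Gd$. This
generalizes the squared rectangles of \cite{BSST} and gives a converse to the tree-to-matching
construction of \cite{KPW}. The positions of the tiles are given by an explicit formula in the
inverse Kasteleyn matrix. The main theorem of their paper \cite[Theorem 4.6]{KS} says that the
formula does produce a T-graph, and that $\Gd$ can be recovered from it.

The proof in \cite{KS} derives a maximum principle and uses it to find monotone paths to the
boundary. It then makes four Jordan curve arguments with these paths: for interior tiles, for
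boundary tiles, for segments, and for the orientations of neighboring tiles. The later accounts
that we know of, by Kenyon \cite{Kenyon} and by Basok, Laslier and Russkikh \cite{BLR}, refer to
\cite{KS} for the proof.

In this paper we replace the maximum principle and all four arguments by a single count of unsigned
angles (Lemma \ref{count}). The count also shows that the tiles meeting at a vertex fill a
half-disc. Only two half-discs fit around a point, and this gives both the disjointness of the
segments and their incidences with the tiles. We keep three things from \cite{KS}: the
construction, the parity observation of Lemma \ref{straight}, and the idea of counting the tiles
that cover a point, which we do with winding numbers as in \cite{Kenyon}.

Forcing equality in an angle sum is a known way to prove that a drawing is an embedding. Colin de
Verdi\`ere \cite{CdV} and Luo, Wu and Zhu \cite{LWZ} use the Gauss--Bonnet formula to extend
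Tutte's theorem \cite{Tutte} to triangulated surfaces, and Gortler, Gotsman and Thurston \cite{GGT}
prove Tutte's theorem by a similar count of sign changes. Angle sums also appear in the work of
Chelkak, Laslier and Russkikh \cite{CLR} and Galashin \cite{Galashin} on the related t-embeddings.
Our observation is that the count applies directly to the map of \cite{KS}, although half of its
cells are collapsed, with no triangulation, no perturbation and no prior knowledge of orientations.
We use no result from these papers.

The theorem is stated and proved in Section \ref{main}. Section \ref{trees} is independent of it,
and recalls the passage to spanning forests for completeness. We do not discuss the further results
of \cite{KS} on degenerate and periodic graphs.

\section{Definitions}

\subsection{Kasteleyn matrices and gauge transformations}

Let $\Gd$ be a finite simple bipartite graph drawn in the plane, with $n$ black vertices, $n$ white
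vertices, edge set $E$ and weights $\nu\colon E\to(0,\infty)$. We assume $n\ge2$, since a single
edge corresponds trivially to a single segment. Two weight functions are {\bf gauge equivalent} if
their ratio on an edge $bw$ is a function of $b$ times a function of $w$.

A {\bf Kasteleyn matrix} $K$ has entries $K(b,w)=\pm\nu(bw)$ for $bw\in E$ and $K(b,w)=0$
otherwise, where the signs around each bounded face of degree $2k$ multiply to $(-1)^{k+1}$. Call
$K$ {\bf non-degenerate} if it is invertible and all entries and all $2\times2$ minors of $K^{-1}$
are non-zero. This is the hypothesis of \cite[Section 4.2]{KS}, where it is called $1$- and
$2$-non-degeneracy. It has the following standard consequence.

\begin{lem}\label{chain}
If $K$ is non-degenerate then $\Gd$ is $2$-connected, so each face is bounded by a simple cycle of
length at least four. Any two vertices of one color are joined by a chain of vertices of that color
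in which consecutive terms lie on a common bounded face.
\end{lem}

\begin{proof}
Since $K^{-1}$ has no zero entry, $\Gd$ is connected, and expanding cofactors shows that every edge
lies in a perfect matching. If $x$ were a cut vertex, a component of $\Gd\setminus x$ would have
both odd size (match $x$ into it) and even size (match $x$ into another one). For the last claim it
suffices to join two neighbors of a vertex $x$. Cyclically consecutive neighbors share a face, and
the outer face occurs at most once around $x$.
\end{proof}

\subsection{T-graphs and their dimer graphs}

A finite family $L$ of disjoint open segments in $\R^2=\C$ is a {\bf T-graph} if its union $U$ is
connected and each point of $\overline U\setminus U$ is on the boundary of the unbounded component
of $\C\setminus\overline U$. The endpoints of the segments are the {\bf vertices} of $L$, and those
not in $U$ are its {\bf roots}.

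Surround $U$ by a simple closed curve $C$ which passes through the roots and misses $U$. The
bounded components of $\C\setminus(U\cup C)$ are the {\bf faces} of $L$. One face bordering $C$ is
chosen as the {\bf dual root}. The {\bf dimer graph} $\Gd(L)$ has the segments as black vertices
and the remaining faces as white vertices. A segment and a face are adjacent when the segment meets
the boundary of the face in a set of positive length, and this length is the weight of the edge.

\section{Tilings from dimer graphs}\label{main}

\subsection{The construction}

Suppose $K$ is non-degenerate. Choose a black vertex $b_0$ on the outer face of $\Gd$, and let
$w_1,\dots,w_m$ be the white vertices of that face, in counterclockwise order starting from $b_0$.
Let $Q$ be a convex $(m+1)$-gon, with all angles less than $\pi$ and with successive side vectors
$q_0,\dots,q_m$. Put
$$f(w)=K^{-1}(w,b_0),\qquad g(b)=\sum_{i=1}^m \frac{K^{-1}(w_i,b)}{f(w_i)}\,q_i,$$
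and $\tilde K(b,w)=g(b)K(b,w)f(w)$. Note that $f$ is real and $g(b_0)=-q_0$. Column $w_i$ of
$\tilde K$ sums to $q_i$, row $b_0$ sums to $-q_0$, and all other rows and columns sum to zero.

Call $Q$ {\bf generic} if the vectors $g(b)$ are pairwise linearly independent over $\R$. This
excludes only the zero set of a non-zero polynomial in the coordinates of $q_1,\dots,q_m$. Indeed,
for $b\ne b'$ the coefficient of $\det(q_1,q_2)$ in $\det(g(b),g(b'))$ is a $2\times2$ minor of
$K^{-1}$ divided by $f(w_1)f(w_2)$.

Draw disjoint rays from $b_0,w_1,\dots,w_m$ to infinity, cutting the outer face into $m+1$ regions,
and let $\Gd'$ be the dual of the resulting picture. It has an {\bf inner vertex} for each bounded
face of $\Gd$ and an {\bf outer vertex} for each of the $m+1$ regions. The edges $e_0,\dots,e_m$
crossing the rays bound a disc, which $\Gd'$ divides into $2n$ {\bf cells}, one around each vertex
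$x$ of $\Gd$. We give this cell the name and color of $x$. Its boundary $\partial x$ is a simple
cycle, which we orient counterclockwise. The edge $e_0$ borders only $b_0$, the edge $e_i$ with
$i\ge1$ borders only $w_i$, and every other edge borders one cell of each color.

Define $\psi\colon\Gd'\to\C$, linear on each edge, by the following increments. Along the edge
crossing $bw$, oriented as in $\partial b$, it changes by $\tilde K(b,w)$. Along $e_i$, oriented
counterclockwise, it changes by $q_i$. The row and column sums of $\tilde K$ show that the
increments around each cell add up to zero, so $\psi$ exists. We translate it so that it maps
$e_0,\dots,e_m$ to the sides of $Q$. The increments around a black cell $b$ are real multiples of
$g(b)$, so $\psi(\partial b)$ is a segment. Let $L_b$ be this segment without its endpoints.

\begin{thm}[Kenyon and Sheffield]\label{mainthm}
Let $K$ be non-degenerate and $Q$ generic.
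\begin{enumerate}
\item For each white cell $w$, the curve $\psi(\partial w)$ bounds a convex polygon $P_w$, and these
polygons tile $Q$.
\item $L=\{L_b\}$ is a T-graph. Its vertices are the images of the vertices of $\Gd'$. Its roots are
the images of the outer vertices, that is, the vertices of $Q$.
\item If the dual root is the face beyond the side $q_0$, then $\Gd(L)$ is the graph $\Gd$ with the
gauge equivalent weights $|\tilde K(b,w)|$.
\end{enumerate}
\end{thm}

We will use genericity only through two consequences: $\psi$ maps no edge to a point, and it maps
the boundary of no white cell into a line. The second holds because each white vertex has at least
two neighbors.

\subsection{Angle sums}

The {\bf angle} at a corner of a polygonal path is the unsigned angle, in $[0,\pi]$, between the two
sides issuing from that corner. Corners of cells are measured in their images under $\psi$. Thus a
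corner of a black cell has angle $0$ or $\pi$, and in the second case we call it {\bf straight}.

\begin{lem}\label{straight}
At each inner vertex $v$ some black corner is straight.
\end{lem}

\begin{proof}
Let the face $v$ of $\Gd$ have degree $2k$. If $b$ is a black vertex of this face, with neighbors
$w,w'$ along it, then the corner of $b$ at $v$ is straight exactly when
$K(b,w)f(w)\,K(b,w')f(w')>0$. In the product of these $k$ non-zero numbers each value of $f$ is
squared, so the product has sign $(-1)^{k+1}$. Hence they are not all negative.
\end{proof}

The next lemma is the planar polygonal case of Fenchel's theorem \cite{Fenchel}.

\begin{lem}\label{polygon}
The angles of a closed polygonal path with $k$ non-zero sides add up to at most $(k-2)\pi$. If
equality holds, the path goes either once back and forth along a segment or once around a convex
polygon with non-empty interior.
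\end{lem}

\begin{proof}
Join the directions of successive sides by shortest arcs of the unit circle. This gives a loop,
whose length $\ell$ is $k\pi$ minus the sum of the angles. If all sides are parallel, then
$\ell/\pi$ is the number of reversals of the path, which is at least two, and the lemma follows.
Otherwise the directions lie in no closed half-circle, because the sides add up to zero. If the
loop has degree zero, it lifts to a loop in $\R$ whose range is longer than $\pi$, so $\ell>2\pi$.
If it has non-zero degree, then $\ell\ge2\pi$, with equality only when the direction turns
monotonically once around the circle. In that case the path bounds a convex polygon.
\end{proof}

\begin{lem}\label{count}
The map $\psi$ has the following properties.
\begin{enumerate}
\item[(a)] For each black cell $b$, it takes $\partial b$ once back and forth along $\overline{L_b}$.
\item[(b)] For each white cell $w$, it takes $\partial w$ bijectively to the boundary of a convex
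polygon $P_w$.
\item[(c)] At each inner vertex $v$ exactly one black corner is straight. The polygons of the white
cells at $v$ all have the same orientation, and their corners at $\psi(v)$ fill a small half-disc
centered there.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Theta$ be the sum of the angles of all corners of all cells. The $2n$ cells have $2|E|+m+1$
sides in total, so Lemma \ref{polygon} gives
$$\Theta\le(2|E|+m+1-4n)\pi.$$

Now group the corners by vertices. At an inner vertex, set aside a straight black corner. The other
corners, taken in order, lead from one direction to the opposite direction. By the triangle
inequality on the circle their angles add up to at least $\pi$, so the vertex contributes at least
$2\pi$. In the same way an outer vertex contributes at least the corresponding angle of $Q$. By
Euler's formula there are $|E|-2n+1$ inner vertices, so
$$\Theta\ge2\pi(|E|-2n+1)+(m-1)\pi.$$

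The two bounds are equal. Hence equality holds for every cell and at every vertex. Equality for the
cells gives (a) and (b).

At an inner vertex, the angles other than the one set aside now add up to exactly $\pi$. At least
two of them are white, and white angles are positive by (b), so each is less than $\pi$. In
particular no other black corner is straight. Since these angles lead from a direction to its
opposite along a shortest route, the non-zero ones all turn in the same sense and sweep out a
half-disc. The sense of the turn at a corner of $P_w$ is the orientation of $\psi(\partial w)$.
This proves (c).
\end{proof}

\subsection{From angles to tilings}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By (c) and Lemma \ref{chain}, all the polygons $P_w$ have the same orientation. The cycles
$\partial x$ add up to the outer cycle of $\Gd'$, so the winding numbers of their images about a
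point $p\notin\psi(\Gd')$ add up to that of $\partial Q$. Black cells contribute zero. Therefore $p$
lies in exactly one $P_w$ if $p\in Q$, and in none otherwise. This proves part 1. It follows that
$\psi(\Gd')\subset Q$, so no $L_b$ contains a vertex of $Q$.

Next, {\it a point $p$ which is not a vertex of $Q$ has at most two preimages under $\psi$.} To see
this, assign to each preimage $y$ a small half-disc centered at $p$. If $y$ is an inner vertex, use
the one in (c). If $y$ is inside an edge of a white cell $w$, use the one in $P_w$. If $y$ is inside
$e_0$, use the one outside $Q$. Since $\psi$ is injective on $e_0$ and on each $\partial w$,
different preimages use different tiles, and at most one uses the outside of $Q$. So the half-discs
have disjoint interiors, and there are at most two.

By (a), a point $p\in L_b$ already has two preimages on $\partial b$, each either inside an edge or
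at a straight corner of $b$. Hence
\begin{equation}\label{fiber}
\mbox{\it each point of $\psi^{-1}(L_b)$ is inside an edge of $b$ or at a straight corner of $b$.}
\end{equation}
An edge borders at most one black cell, and an inner vertex has only one straight black corner. So
the segments $L_b$ are disjoint.

The endpoints of the segments are the images of the black corners of angle $0$. There is such a
corner at every vertex $v$ of $\Gd'$. Indeed, an inner vertex has at least two black corners, and an
outer vertex has one, which cannot be straight because $\psi(v)$ is a vertex of $Q$. So the
endpoints are exactly the points $\psi(v)$. If $v$ is inner, its straight corner puts $\psi(v)$ in
$U=\bigcup L_b$. Thus $\overline U\setminus U$ is the set of vertices of $Q$, and these border the
unbounded component of $\C\setminus\overline U$. If $b$ and $b'$ lie on a common bounded face $v$,
then $L_b\cup\{\psi(v)\}\cup L_{b'}$ is a connected subset of $U$. So $U$ is connected by Lemma
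\ref{chain}. This proves part 2.

By (\ref{fiber}), $U$ misses the sides $q_1,\dots,q_m$ of $Q$, while $L_{b_0}$ is the open side
$q_0$. We may therefore take $C$ to be $\partial Q$ with the side $q_0$ bent outwards. Inside $Q$,
the set $U$ coincides with the union of the boundaries of the tiles. So the faces of $L$ are the
interiors of the tiles and the dual root. By (\ref{fiber}) again, $L_b\cap\partial P_w$ agrees up to
finitely many points with the image of the edge shared by the cells $b$ and $w$, and it is finite if
they share no edge. Its length is thus $|\tilde K(b,w)|=|g(b)|\,\nu(bw)\,|f(w)|$ if $bw\in E$, and
zero otherwise. This proves part 3.
\end{proof}

\section{Spanning forests from tilings}\label{trees}

We finish with the correspondence \cite[Theorem 3.4]{KS} through which Theorem \ref{mainthm} is
applied to dimers. The proof is a variant of the Euler count given there, and we claim no novelty
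for it.

Let $L$ be any T-graph with $n$ segments. By Euler's formula it has $n+1$ faces. Its vertices cut
the segments into {\bf pieces}. A non-root vertex lies inside a unique segment, and it steps along
one of the two adjacent pieces of that segment, with probabilities inversely proportional to their
lengths. A {\bf directed spanning forest} is a choice of one step from each non-root vertex, with no
directed cycle. Its weight is the product of the probabilities of the steps.

A {\bf marked matching} is a perfect matching of $\Gd(L)$ in which each segment has one marked
piece, bordering the face matched to that segment. Its weight is the product of the marked lengths.
Summing over the marks gives the product of the edge weights of the matching.

\begin{thm}[Kenyon and Sheffield]
Deleting the marked pieces gives a bijection from marked matchings to directed spanning forests,
which preserves weights up to a constant factor.
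\end{thm}

\begin{proof}
Let $S$ consist of one piece from each segment. Let $\F_S$ consist of the other pieces, directed
along each segment away from $S$, so that each non-root vertex has one outgoing piece. In a directed
spanning forest, the $k$ vertices inside a segment use $k$ of its $k+1$ pieces. So the forest is
$\F_S$ for a unique $S$, and its weight is a constant times the product of the lengths in $S$. It
remains to show that $S$ is the set of marks of no marked matching if $\F_S$ has a directed cycle,
and of exactly one otherwise.

Suppose $Z$ is a directed cycle, with $N$ vertices on or inside it and $s$ pieces of $S$ inside it.
None of these vertices is a root, and their outgoing pieces are on or inside $Z$. So at least $N+s$
pieces lie on or inside $Z$, and by Euler's formula $Z$ encloses at least $s+1$ faces. They cannot
each have their own marked piece.

If there is no directed cycle, each component of $\F_S$ is a tree meeting $C$ in one root, so $\F_S$
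does not disconnect the inside of $C$. The $n$ pieces of $S$, viewed as edges between the $n+1$
faces, therefore form a tree. A marked matching with marks $S$ assigns distinct incident edges of
this tree to the faces other than the dual root. The only way to do so is to give each face the
first edge on its path to the dual root.
\end{proof}

\end{document}
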